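\documentclass[aip,cha,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Linear law for the generation of n-scroll chaos with prescribed
itineraries in an optoelectronic delayed oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaos with an arbitrary number of scrolls is proved to exist in the band-pass
optoelectronic oscillator with its exact cosine-squared nonlinearity. Let the
gain $\beta$ and the delay $\tau$ satisfy $2\le\beta\tau\le2.7$, and let the
ratio of the cutoff frequencies be small. For every $n$ with
$4\le n\le\beta/61-2$ there is a transitive chaotic invariant set with exactly
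$n$ scrolls, and the scroll at which each half-oscillation turns can be
prescribed freely. No invariant set has more than $2\beta/\pi+2$ scrolls, so the
largest scroll number grows linearly with the gain.
\end{abstract}
\maketitle

\textbf{An optoelectronic loop driven hard enough sweeps several interference
fringes of its modulator, and experiments show one scroll appearing for each
fringe. This has suggested that any number of scrolls can be produced. The
evidence has been experimental and numerical, and it does not say which
parameters give a required number. Here the question is treated analytically.
The delay lets the signal overshoot many fringes in one jump, and the slow
variable of the filter selects the fringe on which it lands. The result is a
family of chaotic sets with any number of scrolls from four upward, together
with bounds on that number in terms of the gain. The proof uses no computer. It
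establishes invariant sets, and does not show that they attract.}

\section{INTRODUCTION}

Sinusoidal nonlinearities are a common source of multi-scroll dynamics. Tang
\textit{et al.}\cite{Tang} used one in Chua's circuit, Sprott\cite{Sprott}
studied one in a scalar delay equation, and Dutta and Bhalekar\cite{Dutta}
recently reported multi-scroll attractors in an equation with two delays. In
optoelectronics the nonlinearity is supplied by a Mach--Zehnder modulator. The
slow--fast oscillations of the band-pass loop were described by Chembo Kouomou
\textit{et al.},\cite{Chembo} Talla Mb\'e \textit{et al.}\cite{Talla} and
M\'arquez \textit{et al.}\cite{Marquez16}

Our starting point is the work of M\'arquez, Su\'arez-Vargas and
Ram\'irez,\cite{Marquez14} who observed up to six scrolls in such a loop. They
proposed a polynomial law: when the explored part of the transmission function
resembles a polynomial of degree $N+1$, there are $N/2$ scrolls. They also
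stated that the scheme can give arbitrarily many. The law is read off from the
observed signal, and neither statement is proved.

Proofs of chaos in delay equations have mostly concerned specially constructed
feedback functions, as in the work of an der Heiden and Walther\cite{Heiden} and
of Lani-Wayda,\cite{Lani99,Lani01} who also treated sine-like feedback. H\'enot,
Lessard and Mireles James\cite{Henot} have now given a computer-assisted proof
of two-symbol chaos in the Mackey--Glass equation near one parameter point. We
know of no proof of $n$-scroll chaos, for arbitrary $n$, in the optoelectronic
model.

In this paper we give such a proof, and we replace the polynomial law by bounds
in terms of the parameters. Several ideas are borrowed.
Walther\cite{Walther85} found heteroclinic solutions of delay equations with
periodic feedback by varying a parameter. Chains of slow saddle branches and
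fast jumps have been treated topologically, for ordinary differential equations,
by Gedeon \textit{et al.}\cite{Gedeon} and Matsue.\cite{Matsue} Following paths
that cross a sequence of boxes is the method of Kennedy and Yorke\cite{Kennedy}
and of Papini and Zanolin.\cite{Papini} Lemma~\ref{decay} is a variant of the
classical $3/2$-type estimates for oscillating solutions, for which see
Stavroulakis and Braverman.\cite{Stav}

\section{DELAYED LI\'ENARD EQUATIONS AND THEIR SCROLLS}

The model of Ref.~\onlinecite{Marquez14}, at the bias point used there, is
\begin{equation}\label{model}
\dot x=-x-\kappa\nu-\beta\cos^2\!\big(x(t-\tau)+\pi/4\big),\qquad \dot\nu=x .
\end{equation}
Here $\beta$ is the gain, $\tau$ the delay and $\kappa$ the ratio of the cutoff
frequencies. Put $u=2x$ and $y=-2\kappa\nu-\beta$, and take the delay as the unit
of time. This gives the Li\'enard form
\begin{equation}\label{sys}
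\dot u=\tau(y-u)+a\sin u(t-1),\qquad \dot y=-\eps u,\qquad
a=\beta\tau,\quad \eps=\kappa\tau .
\end{equation}
A state is a pair $(u_t,y(t))\in C[-1,0]\times\mathbb R$, where
$u_t(\theta)=u(t+\theta)$, and $\|\cdot\|$ is the maximum norm. We call
Eq.~(\ref{sys}) with $\eps=0$ the \emph{frozen} equation. It is an Ikeda equation
with parameter $y$.

Let $y_+=\beta-\pi/2$. The function $s-\beta\sin s$ decreases on
$|s|<\arccos(1/\beta)$, and its range there contains $[-y_+,y_+]$. Call its
inverse $s_0(y)$, and set
\[
s_k(y)=2\pi k+s_0(y-2\pi k),\qquad |y-2\pi k|\le y_+ .
\]
These frozen equilibria form a \emph{branch} $S_k$. There is one branch in each
fringe, lying in the $k$th well of the function $1-\beta\cos2x$ used in
Ref.~\onlinecite{Marquez14}. A state is \emph{within $\eta$ of $S_k$} if
$\|u_t-s_k(y)\|\le\eta$.

The characteristic equation on $S_k$ is $\lambda+\tau=be^{-\lambda}$, with
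$b=a\cos s_k\in(\tau,a]$. It has exactly one real root, which is simple and
positive. Suppose $a<\pi$. A root with $\mathrm{Re}\,\lambda\ge0$ has
$|\mathrm{Im}\,\lambda|<\pi$ and
$\mathrm{Im}\,\lambda=-be^{-\mathrm{Re}\,\lambda}\sin\mathrm{Im}\,\lambda$, so it
is real. Thus $S_k$ consists of saddle-foci with one unstable direction.

By an \emph{$n$-scroll set} we mean a compact invariant set that has a dense
orbit, has a return map of positive topological entropy, and comes within
distance $1$ of exactly $n$ branches.

\begin{theorem}\label{main}
Let $p,q\ge1$ be integers with $M=\max(p,q)\ge2$, and suppose that
\begin{equation}\label{hyp}
2\le\beta\tau\le2.7,\qquad \tau\le\frac1{45(M+1)} .
\end{equation}
For each $\eta\in(0,1)$ there is $\kappa_0>0$ such that, for
$0<\kappa<\kappa_0$, Eq.~(\ref{sys}) has a compact invariant set $\Lambda$ with
the following properties.
\begin{enumerate}
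\item[(i)] $\Lambda$ has a dense orbit, and $-2\pi q-3\le u\le2\pi p+3$ on
$\Lambda$.
\item[(ii)] Along each orbit in $\Lambda$, $y$ has infinitely many zeros
$t_0<t_1<\cdots$, all simple. At time $t_i$ the state is within $\eta$ of a
branch $S_{k_i}$ with $-q\le k_i\le p$ and $k_i\neq0$, and the signs of the $k_i$
alternate. Every such sequence $(k_i)$ occurs.
\item[(iii)] Starting with the visit to $S_{k_i}$ and ending before $t_{i+1}$,
the orbit visits in turn each branch from $S_{k_i}$ to $S_0$. It stays within
$\eta$ of each for at least $2/(\beta\eps)$ delay times.
\end{enumerate}
The return map to $y=0$ has entropy at least $\frac12\ln(pq)$. In particular,
$\Lambda$ is a $(p+q+1)$-scroll set.
\end{theorem}

From now on $\beta$, $\tau$, $M$ and $\eta$ are fixed. Constants $C$ may depend on
them but not on $\eps$. Put $y_-=2\pi(M+1)$. Then (\ref{hyp}) gives
\begin{equation}\label{small}
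\tau\le1/135,\qquad \tau y_-<0.14,\qquad y_-<y_+ .
\end{equation}
We work in the region $|y|\le\beta$, $\|u_t\|\le2\beta$, which a solution can
leave only through $|y|=\beta$.

\section{TIME-DELAYED IKEDA MODEL AND ITS JUMPS}

\subsection{Barriers and decay}

The first lemma shows that the center of a fringe cannot be crossed against the
bias.

\begin{lemma}\label{barrier}
Let $0<r\le0.1$ and $k\in\mathbb Z$. Consider a solution on a time interval on
which $y\ge2\pi k-r$, and let $[t-1,t]$ lie in that interval.
(a) If $u(t)=2\pi k+r$, then $u<2\pi k+3$ on $[t-1,t]$.
(b) If $u\ge2\pi k+r$ on $[t-1,t]$, this inequality holds at all later times of
the interval. Likewise, $u\le2\pi k-r$ persists while $y\le2\pi k+r$.
\end{lemma}

\begin{pf}
Only the first equation of (\ref{sys}) is used, so we may take $k=0$. Integrating
$(e^{\tau t}(u+r))'\ge-ae^{\tau t}$ backward gives
$u+r\le e^\tau(2r+a)<3$, which is (a). For (b), suppose that $u(t')=r$ and
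$u\ge r$ on $[t'-1,t']$. Then $r\le u(t'-1)<3<\pi-r$, so
$\dot u(t')\ge-2\tau r+a\sin r>0$. The last claim follows by reflection.
\end{pf}

Near a given branch we write $v_t=u_t-s_k(y(t))$. The next lemma does not require
$v$ to be small.

\begin{lemma}\label{decay}
There are $K\ge1$ and $\gamma>0$ with the following property. Let
$0\le\eps\le1$, and suppose that $|y-2\pi k|\le y_+$ and
$\min_\theta|v_t(\theta)|\le\rho$ for all $t\in[0,T]$. Then
\[
\|v_t\|\le K\big(e^{-\gamma t}\|v_0\|+\rho+\eps\big),\qquad 0\le t\le T .
\]
\end{lemma}

\begin{pf}
Let $L=a+\tau\in(2,3)$ and $\vartheta=(L-1)/2<1$. Fix $t\in[3,T-1]$ and put
$v(\cdot)=u(\cdot)-s_k(y(t))$. Over a bounded time, $y$ and $s_k(y)$ vary by
$O(\eps)$. So every unit interval in $[t-4,t+1]$ contains a point where
$|v|\le\rho'=\rho+C\eps$.

Let $(\alpha,\alpha')$ be a component of $\{|v|>\rho'\}$ that meets $[t-1,t]$. Its
length is at most $1$. Let $|v|$ be largest on it at $\bar t$, and let $A$ be the
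maximum of $|v|$ on $[\alpha-2,\alpha']$. Equation~(\ref{sys}) gives
$|\dot u|\le LA+C\eps$ on $[\alpha-1,\alpha']$. Differentiating it gives
$|\ddot u|\le L^2A+C\eps$ on $[\alpha,\alpha']$. Now $\dot u(\bar t)=0$, and one
endpoint is within $1/2$ of $\bar t$. Hence
\[
|v(\bar t)|\le\rho+C\eps+A\int_0^{1/2}\min(L,L^2\theta)\,d\theta
=\rho+C\eps+\vartheta A .
\]
Either $A=|v(\bar t)|$, or $A$ is attained in
$[\alpha-2,\alpha]\subset[t-4,t]$. In both cases
\[
\|v_t\|\le\vartheta\sup_{t-3\le t'\le t}\|v_{t'}\|+D,\qquad D=C(\rho+\eps).
\]
Choose $\gamma$ with $\vartheta e^{3\gamma}<1$. A strict bound
$\|v_t\|<Be^{-\gamma t}+D/(1-\vartheta)$ with $B>0$, valid on $[0,3]$, then cannot
fail for a first time in $[3,T-1]$. Gronwall's inequality covers $[0,3]$ and
$[T-1,T]$.
\end{pf}

\subsection{The neighborhood of a branch}

Let $\lambda=\lambda(y)>0$ be the real characteristic root. Define the unstable
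coordinate
\[
\xi=v_t(0)+b\int_{-1}^0e^{-\lambda(1+\theta)}v_t(\theta)\,d\theta .
\]
Its weights are positive, and differentiation along (\ref{sys}) gives
\begin{equation}\label{xi}
\min_\theta|v_t(\theta)|\le|\xi|\le4\|v_t\|,\qquad
\dot\xi=\lambda\xi+O(\|v_t\|^2+\eps).
\end{equation}
We use two facts about the frozen equation in a small neighborhood $\mathcal N$
of $s_k(y)$.

(F1) An inequality $v\ge c>0$, or $v\le-c<0$, that holds on a unit interval
persists while the solution stays in $\mathcal N$. This is because
$a\cos u>\tau$ there.

(F2) The saddle-point theorem holds (Ref.~\onlinecite{Hale}, Chap.~10). A state
$\phi$ close to $s_k(y)$ has its forward orbit in $\mathcal N$ if and only if it
lies on a hypersurface $\mu(\phi,y)=0$, and the orbit then converges to $s_k(y)$.
The states with a backward orbit in $\mathcal N$ form a curve tangent to
$e^{\lambda\theta}$. Both manifolds come from the time-one map through the
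implicit function theorem.\cite{Irwin} That map is analytic in $(\phi,y)$, so
$\mu$ and the curve can be taken locally analytic in all variables, including
$y$.

The neighborhoods can be chosen uniformly for $|y-2\pi k|\le y_+$. Fix
$r\in(0,0.1]$ so small that, with $R=K(4K+2)r$, the following hold:
\begin{itemize}
\item $R<\eta$ and $R<|s_0(1)|/2$;
\item (F1) and (F2) apply in the ball $\|v\|\le R$;
\item in that ball the unstable curve meets $\xi=\pm r$ in single points
$E_k^\pm(y)$;
\item $d|\xi|/dt>0$ whenever $|\xi|=r$, $\|v\|\le R$ and $\eps$ is small.
\end{itemize}
The last condition can be met because of (\ref{xi}). For $\eps\le r$,
Lemma~\ref{decay} and (\ref{xi}) give
\begin{equation}\label{block}
\|v_0\|\le4Kr\quad\Longrightarrow\quad \|v_t\|\le R\ \text{ as long as }|\xi|\le r .
\end{equation}

\subsection{Blocked and passing jumps}

In the rest of this section $\eps=0$ and $y\in[y_-,y_+]$. Let $U(t)=U(t;y)$ be
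the solution that leaves $s_0(y)$ upward, with $U_0=E_0^+(y)$. We ask whether it
gets over the next saddle. Write $s_1(y)=3\pi/2+\omega$, where $0<\omega<\pi/2$,
and put $m=s_1-2\omega\in(\pi,3\pi/2)$ and $v=U-s_1$. Then
\begin{equation}\label{veq}
(e^{\tau t}v)'=ae^{\tau t}\big[\cos\omega-\cos(\omega+v(t-1))\big].
\end{equation}
The bracket is negative for $-2\omega<v(t-1)<0$ and positive for
$0<v(t-1)<2\pi-2\omega$. For $\alpha>0$ we have $1-\cos\alpha\le0.73\alpha$, so
$a(1-\cos\alpha)<2\alpha$. Using this with $\alpha=\omega$ and
$\alpha=\pi-\omega$ in (\ref{veq}) gives
\begin{equation}\label{range}
v(t')=0\quad\Longrightarrow\quad
-2\omega<v<2\pi-2\omega\ \text{ on }[t',t'+1].
\end{equation}

\begin{lemma}\label{rise}
We have $\dot U>0$ up to and including a finite time $t_m$ at which $U=m$. This
time is continuous in $y$, and $U>m$ on $(t_m,t_m+1]$. The function $U$ is not
constant on any interval.
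\end{lemma}

\begin{pf}
Let $G(u)=\tau(y-u)+a\sin u$. Then $G(s_0)=0$ and $G(m)=2\tau\omega>0$. On
$[s_0,m]$ the function $G$ first increases and then decreases, so it is positive
on $(s_0,m]$.

For very negative $t$ we have $\dot U>0$, by (F2). Suppose that $\dot U$ first
vanishes at $t$, with $U(t)\le m$. If $U(t-1)<\pi/2$, then
$\ddot U(t)=a\cos U(t-1)\,\dot U(t-1)>0$, which is impossible at a first zero.
Otherwise $\sin U(t-1)\ge\sin m$, and $\dot U(t)\ge G(m)>0$. So $U$ increases. As
$(s_0,m]$ contains no equilibrium, $U$ crosses $m$, and it does so transversally.

For $t\in[t_m,t_m+1]$ we have
$\sin U(t-1)\ge\min(\sin U(t_m-1),\sin m)$. Hence
$\dot U(t)\ge\min(\dot U(t_m),G(m))>0$ whenever $U(t)=m$.

If $U$ were constant on an interval, it would be constant on that interval
shifted by $-1$. Iterating contradicts $\dot U>0$ before $t_m$.
\end{pf}

Call $t\ge t_m+1$ \emph{decisive} if $v$ does not take both signs on $[t-1,t]$.
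Put $y$ in $\cC$ (connection) if there is no decisive time. Otherwise let $t_*$
be the first one. Put $y$ in $\cP$ (passing) if $v\ge0$ on $[t_*-1,t_*]$, and in
$\cB$ (blocked) if $v\le0$ there. These three sets partition $[y_-,y_+]$.

\begin{lemma}\label{open}
On $(t_*,t_*+1]$ we have $v>0$ if $y\in\cP$, and $v<0$ if $y\in\cB$. The sets
$\cP$ and $\cB$ are open in $[y_-,y_+]$, and $y_-\in\cB$.
\end{lemma}

\begin{pf}
If $t_*>t_m+1$, then $v(t_*-1)=0$ and (\ref{range}) applies. If $t_*=t_m+1$, then
$-2\omega\le v\le0$ on $[t_*-1,t_*]$ by Lemma~\ref{rise}. In either case, for
$t\in[t_*,t_*+1]$ the bracket in (\ref{veq}) has weakly the sign of $v(t-1)$, and
it vanishes on no interval. This proves the first claim.

It follows that $y\in\cB$ if and only if there is $T>t_m+1$ such that $v<0$ on
$[T-1,T]$ and $\min_{[t-1,t]}v<0$ for all $t\in[t_m+1,T]$. This condition is
open. The same argument applies to $\cP$.

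At $y=y_-$, (\ref{small}) gives $\cos\omega=(y-s_1)/\beta<0.07$, so $2\omega>3$.
On $[t_m,t_m+1]$ we have $\dot U<0.14+2.7<3$. Hence $v<0$ there, and
$y_-\in\cB$.
\end{pf}

At the other end of the range, the delay carries the solution across many
fringes.

\begin{lemma}\label{run}
We have $y_+\in\cP$, and $U(\cdot\,;y_+)>2\pi M+2$ on some unit interval.
\end{lemma}

\begin{pf}
At $y=y_+$ the function $w=U+\pi/2$ satisfies
\[
\dot w=-\tau w+a\,[1-\cos w(t-1)] .
\]
So $w>0$ and $\dot w\le2a$, and $\tau w<0.14$ while $w\le y_-$. Let $T_j$ be the
first time at which $w=2\pi j+4.4$. By Lemma~\ref{rise}, $T_0$ exists and
$T_0<t_m$. Suppose that $T_j$ exists for some $j<M$, and put $W=w-2\pi j$. We
claim that
\begin{equation}\label{kick}
I=a\int_{T_j-1}^{T_j}(1-\cos W)\,dt>2.6 .
\end{equation}
Let $w_*=2\pi-4.4$ and $h=1-\cos4.4>1.3$. On this interval $W\le4.4$. If
$W\ge w_*$ throughout, then $I\ge ah>2.6$.

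Otherwise, define two functions on $(-\infty,4.4]$. Let $\psi(W)$ equal $0$ for
$W\le0$, equal $1-\cos W$ on $[0,w_*]$, and equal $h$ on $[w_*,4.4]$. Let
$\chi(W)$ equal $1-\cos W-h$ on $[w_*,4.4]$ and $0$ elsewhere. Then $\psi$ is
nondecreasing, $\chi\ge0$, and $1-\cos W\ge\psi+\chi$. Since
$W(T_j-\theta)\ge4.4-2a\theta$ and $2a\ge4$,
\[
a\int\psi(W)\,dt\ge\frac12\int_{0.4}^{4.4}\psi(W)\,dW .
\]
Since $W$ crosses all of $[w_*,4.4]$ with $\dot W\le2a$, the same inequality
holds for $\chi$. Adding the two gives
$I\ge\frac12(4-\sin4.4+\sin0.4)>2.67$. This proves (\ref{kick}).

As long as $w\le y_-$, it follows that $W(T_j+1)>4.4+2.6-0.14$ and that
\begin{equation}\label{over}
W>6.72>2\pi+0.4\quad\text{on }[T_j+1,T_j+2].
\end{equation}
From then until $T_{j+1}$, the delayed value of $W$ stays in
$[2\pi+0.4,\,2\pi+4.4]$, and $\dot W\ge2(1-\cos0.4)-0.14>0.01$. The restriction
$w\le y_-$ cannot fail before $T_{j+1}$, so $T_{j+1}$ exists. By induction $T_M$
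exists. In the next unit of time $w\ge e^{-\tau}w(T_M)>2\pi M+4.26$, which gives
the second claim.

For $j=0$ the restriction holds up to $T_0+2$, because $4.4+4a<6\pi\le y_-$. The
function $G$ is convex on $[3\pi/2,2\pi]$, negative at $3\pi/2$ and positive at
$3\pi/2+0.4$. Hence $\omega<0.4$, and (\ref{over}) shows that $v>0$ on
$[T_0+1,T_0+2]$. As $T_0<t_m<T_0+1$, this gives $y_+\in\cP$.
\end{pf}

Between the two ends there is a connection from $S_0$ to $S_1$. It crosses the
level $s_1$ in every delay interval as it converges, so it winds into the
saddle-focus.

\begin{lemma}\label{connect}
There are $z\in(y_-,y_+)$, a time $T_c$, and values $z_B,z_P$ arbitrarily close
to $z$ with the following properties.
(a) For all $y$ between $z_B$ and $z_P$, we have $-\pi/2<U<2\pi+3$ on $[0,T_c]$
and $\|v_{T_c}\|<r/(8K)$.
(b) After $T_c$, the solution leaves the set $|\xi|<r$ around $S_1$ through
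$\xi=r$ if $y=z_P$, and through $\xi=-r$ if $y=z_B$.
\end{lemma}

\begin{pf}
Let $y^*\in\cC$. By Lemma~\ref{decay}, $v\to0$. Choose $T_c>t_m+1$ with
$\|v_{T_c}\|<r/(8K)$. For $y$ near $y^*$ the same inequality holds, and there is
no decisive time up to $T_c$. By Lemma~\ref{decay}, $\|v_t\|\le r/8$ and
$|\xi|\le r/2$ from $T_c$ until the first decisive time.

If $y\in\cC$, the solution therefore stays in $\mathcal N$, and $\mu=0$. If
$y\in\cP$, Lemma~\ref{open} and (F1) keep $v$ above a positive constant for as
long as the solution is in $\mathcal N$. By (F2) it must leave $\mathcal N$, so
$\mu\ne0$. By (\ref{block}) it first reaches $|\xi|=r$, and it does so with
$\xi=r$. The case $y\in\cB$ is symmetric. Thus, near $y^*$, the set $\cC$ is the
zero set of the analytic function $y\mapsto\mu(U_{T_c}(y),y)$.

The set $\cC$ is closed and contains neither $y_-$ nor $y_+$. If it contained a
maximal open interval, analyticity at an endpoint would extend that interval. So
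$\cC$ has empty interior, and $[y_-,y_+]=\overline\cB\cup\overline\cP$. By
connectedness there is $z\in\overline\cB\cap\overline\cP$, and necessarily
$z\in\cC$. Take $y^*=z$, and take $z_B\in\cB$ and $z_P\in\cP$ close to it.

It remains to bound $U$. For $y=z$, Lemma~\ref{rise} and (\ref{range}) give
$U>s_0>-\pi/2$. Every unit interval contains a point where $U<2\pi$, so
Lemma~\ref{barrier}(a) gives $U<2\pi+3$. On $[0,T_c]$ these strict inequalities
persist for nearby $y$.
\end{pf}

Put $d=\min(1,\,z-y_-,\,y_+-z)$, and fix $z_B$ and $z_P$ within $d/2$ of $z$.

\section{N-SCROLL FAMILY OF SOLUTIONS}

Now let $\eps>0$ be small. A continuous path of states \emph{straddles} $S_k$ if
$\|v\|\le4Kr$ along it, with $\xi\ge r$ at one end and $\xi\le-r$ at the other. A
path is \emph{obtained} from another by restricting it to a closed subinterval
and advancing each point by a time that depends continuously on the point.

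We use only pieces of branches with $k\ne0$, or with $k=0$ and $|y|\ge1$. Within
$R$ of such a piece, $u$ has a fixed sign and is bounded away from zero. So $y$
drifts in a fixed direction, which we call downstream, at a speed between
$\eps/C$ and $2\beta\eps$.

\subsection{Leaving a branch at a chosen place}

\begin{lemma}\label{depart}
Let $J_0$ and $J$ be disjoint compact intervals of $y$ on such a piece of $S_k$,
with $J$ downstream of $J_0$, and choose a sign $\pm$. For small $\eps$, any path
that straddles $S_k$ with $y\in J_0$ yields a path on which $\xi=\pm r$ and $y$
runs through $J$ from one end to the other. The solutions stay within $R$ of $S_k$
in the meantime. The new path is within $o(1)$ of $E_k^\pm(y)$, uniformly as
$\eps\to0$.
\end{lemma}

\begin{pf}
Restrict to a subpath with $|\xi|<r$ inside and with $\xi=r$ and $\xi=-r$ at its
ends. Advance each point until $|\xi|=r$ or $y$ reaches the far end $y_f$ of $J$.
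By (\ref{block}), $\|v\|\le R$ until then. Both kinds of exit are transversal, so
the exit time is continuous.

The exit values $(\xi,y)$ trace a path along the three sides $\xi=r$, $y=y_f$ and
$\xi=-r$ of a rectangle. This path starts on one lateral side with $y\in J_0$ and
ends on the other with $y\in J_0$. It therefore sweeps $J$ on each lateral side.

The time spent before such an exit tends to infinity as $\eps\to0$. Shift the exit
time to zero. By the Arzel\`a--Ascoli theorem, any sequence of these solutions
with $\eps\to0$ has a subsequence that converges to a frozen solution with
$\|v_t\|\le R$ for all $t\le0$. By (F2), its state at time zero is $E_k^\pm(y)$.
\end{pf}

\subsection{A step to the neighboring branch}

Take a path given by Lemma~\ref{depart} on $S_0$, with the sign $+$ and with $J$
the interval between $z_B$ and $z_P$. By Lemma~\ref{connect} and continuous
dependence, after time $T_c$ the whole path satisfies $\|v\|<r/(8K)$ around $S_1$.
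Advance each point further until $|\xi|=r$, or until a fixed time that exceeds
both exit times in Lemma~\ref{connect}(b). This stopping time is continuous.

By transversality, the two ends stop at $\xi=r$ and $\xi=-r$ when $\eps$ is small.
Lemma~\ref{decay} gives $\|v\|\le4Kr$. So in bounded time we obtain a path that
straddles $S_1$, with $|y-z|\le d$. We call this a \emph{step}.

The frozen equation is invariant under $(u,y)\mapsto(2\pi k-u,\,2\pi k-y)$. The
same argument therefore gives a step from $S_k$ down to $S_{k-1}$, departing and
arriving with $|y-(2\pi k-z)|\le d$.

\subsection{A jump to any chosen branch}

\begin{lemma}\label{jump}
Let $1\le k\le M$ and let $\eps$ be small. Any path that straddles $S_0$ with
$|y-(z-2\pi)|\le d$ yields a path that straddles $S_k$, with $|y-z|\le d$ if $k=1$
and with $y=2\pi k$ if $k\ge2$. This takes time at most $C/\eps$, during which
$y\ge2\pi k$ and $-3\le u\le2\pi k+3$.
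\end{lemma}

\begin{pf}
Initially $y\ge2\pi M$ and $u<0$, so $y$ increases. For $k=1$, use
Lemma~\ref{depart} and one step.

Let $k\ge2$. Apply Lemma~\ref{depart} with the sign $+$ and
$J=[\min(z_B,z_P),\,y_+]$, and call the resulting path $\Gamma$. By
Lemma~\ref{rise}, every solution starting on $\Gamma$ satisfies $u>3$ on a unit
interval after a bounded time, while $y$ is still larger than $2\pi M+1$. By
Lemma~\ref{barrier}(b), $u\ge r$ from then on, as long as $y\ge0$. So $y$
decreases at speed at least $\eps r$. It reaches $2\pi k$ at a time $T\le C/\eps$
that is continuous along $\Gamma$.

Two points of $\Gamma$ end on opposite sides of $S_k$.

The first is the end with $y=y_+$. By Lemma~\ref{run} its solution exceeds
$2\pi k+r$ on a unit interval. By Lemma~\ref{barrier}(b), $u_T\ge2\pi k+r$.

For the second, take a part of $\Gamma$ that sweeps the interval between $z_B$ and
$z_P$. One step turns it into a path that straddles $S_1$, with
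$y\ge y_->2\pi k+1$. Lemma~\ref{depart}, with $J=[2\pi k,2\pi k+1]$, gives a point
whose solution stays within $R$ of $S_1$ until $y=2\pi k$. For this point
$u_T\le2\pi k-r$.

The conditions $u_T\ge2\pi k+r$ and $u_T\le2\pi k-r$ define disjoint, nonempty,
closed subsets of the parameter interval of $\Gamma$. Choose a subpath that has
one end in each and whose interior meets neither.

Consider an interior point, during the final period in which
$2\pi k\le y\le2\pi k+r$. By Lemma~\ref{barrier}(b), neither $u\ge2\pi k+r$ nor
$u\le2\pi k-r$ can hold on a whole unit interval of this period. Also
$|s_k(y)-2\pi k|\le r$. So Lemma~\ref{decay} applies with $\rho=2r$. The period
lasts at least $r/(2\beta\eps)$, and hence $\|v_T\|\le4Kr$ for small $\eps$. By
continuity this holds at the ends as well. Since $s_k(2\pi k)=2\pi k$, the ends
have $\xi\ge r$ and $\xi\le-r$. The path at time $T$ therefore straddles $S_k$.

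An interior solution never has $u\ge2\pi k+r$ on a whole unit interval before $T$.
Lemma~\ref{barrier}(a) and the bound on $\|v_T\|$ then give $u\le2\pi k+3$, and
the ends follow by continuity. The lower bound on $u$ follows from
Lemma~\ref{rise} and from $u\ge r$ afterward.
\end{pf}

\subsection{Closing the cycle}

After the jump we have $u>0$, so $y$ decreases along $S_k$. Use
Lemma~\ref{depart} to wait until $y$ is near $2\pi k-z$, and step down to
$S_{k-1}$. This departure has
\[
y\le2\pi k-z+d\le2\pi M-y_-=-2\pi .
\]
So $y$ passes through zero while the solution is within $R$ of $S_k$.

The next step departs near $2\pi(k-1)-z$, which is $2\pi$ further downstream. We
can therefore repeat the procedure. After $k$ steps we have a path that straddles
$S_0$, with $|y+(z-2\pi)|\le d$. This is the mirror image of the hypothesis of
Lemma~\ref{jump} under the symmetry $(u,y)\mapsto(-u,-y)$ of Eq.~(\ref{sys}). A
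half-cycle on the negative side can now follow, with any chosen index.

A positive half-cycle has these properties:
\begin{itemize}
\item it lasts at most $C/\eps$;
\item $-3\le u\le2\pi k+3$ and $|y|<\beta$ throughout;
\item $|y|<1$ occurs only within $R$ of $S_k$, and $y$ vanishes exactly once.
\end{itemize}
During each stay near $S_k,\dots,S_0$, the variable $y$ moves by at least
$2\pi-2d>4$. Each stay therefore lasts at least $2/(\beta\eps)$. Only finitely
many smallness conditions on $\eps$ have been imposed, and they define $\kappa_0$.

To start, take $y=z-2\pi$ and the constant histories $s_0(y)+\sigma$ with
$|\sigma|\le r$, or the mirror image of this path. It straddles $S_0$. Given any
sequence $(k_i)$ as in Theorem~\ref{main}(ii), successive half-cycles give nested
closed intervals of $\sigma$. A point of their intersection gives a solution with
that itinerary.

\section{COMPLEXITY INDICES: TOPOLOGICAL ENTROPY AND SCROLL NUMBER}

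We now complete the proof of Theorem~\ref{main}. Let $\Sigma$ be the closure of
the set of states at which the solutions just constructed cross $y=0$. These
solutions are bounded and uniformly Lipschitz, so $\Sigma$ is compact.

The following properties pass to limits: the bounds on $u$ and $y$, the upper
bound on the time between zeros of $y$, and closeness to a branch with $k\ne0$
whenever $|y|<1$. The last gives $|\dot y|>3\eps$ for $|y|<1$. So the zeros of $y$
remain simple and depend continuously on the initial state. The stays described
in (iii) also pass to limits, since they are closed conditions on bounded time
intervals.

The first-return map $\Pi:\Sigma\to\Sigma$ is thus continuous. Distinct branches
are more than $2\eta$ apart, so the itinerary map $\iota$ is continuous too. It
sends $\Sigma$ onto the space $\Omega$ of alternating sequences and carries $\Pi$
to the shift. This shift is transitive and has $2(pq)^j$ words of length $2j$, so
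its entropy is $\frac12\ln(pq)$.

A standard argument gives a dense orbit. By Zorn's lemma and compactness, there is
a minimal compact $A\subset\Sigma$ with $\Pi(A)\subset A$ and $\iota(A)=\Omega$.
Choose a point of $A$ whose itinerary contains every admissible word infinitely
often. Its $\omega$-limit set also maps onto $\Omega$, so it equals $A$. Hence
$\Pi(A)=A$, and $A$ has a dense orbit.

Let $\Lambda$ be the union of the orbits through $A$. It is compact and invariant,
and it satisfies (i)--(iii). Entropy does not increase under a factor map, so
$\Pi|_A$ has entropy at least $\frac12\ln(pq)>0$. By (iii), $\Lambda$ comes within
$\eta$ of $S_{-q},\dots,S_p$. By (i), it stays at distance more than $1$ from all
other branches. This proves Theorem~\ref{main}. \hfill$\square$

The scroll law follows.

\begin{theorem}\label{law}
Let $2\le\beta\tau\le2.7$ and $\beta\ge366$. For all sufficiently small
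$\kappa>0$, Eq.~(\ref{model}) has an $n$-scroll set for every integer $n$ with
$4\le n\le\beta/61-2$. Its return map has entropy at least
$\frac12\ln\big(\lfloor n/2\rfloor\lfloor(n-1)/2\rfloor\big)$. The largest scroll
number satisfies
\[
\frac\beta{61}-3<n_{\max}\le\frac{2\beta}\pi+2 .
\]
\end{theorem}

\begin{pf}
Take $p=\lfloor n/2\rfloor$ and $q=\lfloor(n-1)/2\rfloor$. Then $p+q+1=n$ and
\[
45(M+1)\le22.5\,(n+2)\le\frac{22.5}{61}\,\beta<\frac\beta{2.7}\le\frac1\tau .
\]
So Theorem~\ref{main} applies, and only finitely many $n$ are involved.

For the upper bound, let $\kappa\le1/4$ and return to the time variable of
Eq.~(\ref{model}). A solution that is bounded for all time satisfies
\[
u(t)=\beta\int_0^\infty g'(\theta)\sin u(t-\tau-\theta)\,d\theta ,
\]
where $g''+g'+\kappa g=0$, $g(0)=0$ and $g'(0)=1$. The function $g$ is
nonnegative, has a single maximum and tends to zero. Since
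$g'+g=1-\kappa\int_0^t g\le1$, that maximum is at most $1$. Hence
$\int_0^\infty|g'|\le2$ and $|u|\le2\beta$. A state within distance $1$ of $S_k$
has $|u|\ge2\pi|k|-\pi/2-1$. So $|k|<\beta/\pi+1/2$, and at most $2\beta/\pi+2$
branches can be approached.
\end{pf}

\section{CONCLUSION}

For the optoelectronic oscillator with its exact nonlinearity, we have proved that
$n$-scroll chaos exists for every $n\ge4$. The sets constructed have one scroll on
each fringe that the signal explores, in agreement with the observations behind
the polynomial law. The number of scrolls can now be chosen in advance: it
suffices to take $\beta\ge61(n+2)$, a delay with $2\le\beta\tau\le2.7$, and a
small cutoff ratio. A gain proportional to $n$ is also necessary. The turning
scroll of every half-oscillation can be prescribed, which gives an entropy per
half-oscillation of at least $\ln(n/2)-o(1)$ as $n\to\infty$.

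The result has three limits. The sets are built from solutions that follow saddle
branches, and we do not claim that they are attractors. The threshold $\kappa_0$
depends on $\beta$, $\tau$ and $\eta$, and is not estimated. Finally, the constants
are not optimal, and the theorems do not cover the operating point $\tau=0.65$,
$\beta\le5$ of Ref.~\onlinecite{Marquez14}.

\end{document}
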